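\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[onehalfspacing]{setspace}
\usepackage{lmodern}
\usepackage[left=1.3in,right=1.3in,top=1.25in,bottom=1.25in]{geometry}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{openq}{Open Question}[section]

\title{Ties, Efficiency, and Weak Strategyproofness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Can a random assignment mechanism be anonymous, ordinally efficient and weakly strategyproof when agents are allowed to be indifferent between objects? The question goes back to Katta and Sethuraman (2006). This paper answers it positively, for any number of agents, on two domains: rankings with at most three indifference classes, and rankings whose ties lie in the first and last classes. On the unrestricted domain it answers the question up to an arbitrarily small error. For every $\varepsilon>0$ there is a mechanism which is exactly anonymous and exactly weakly strategyproof, and which follows an ordinally efficient lottery with probability $1-\varepsilon$. Whether $\varepsilon$ can be zero on the unrestricted domain is not settled.
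\end{abstract}

\section{Introduction}

When indivisible objects are assigned by lottery, agents are usually asked only to rank the objects. A ranking orders lotteries incompletely, by stochastic dominance. An assignment is \emph{ordinally efficient} if it is Pareto optimal in these incomplete orders. A mechanism is \emph{weakly strategyproof} if no lie yields a lottery that dominates the one obtained by telling the truth.

Both properties are compatible with anonymity if rankings are strict \citep{bm01}, and also if they have just two indifference classes \citep{bm04}. \citet{ks06} extended the probabilistic serial mechanism of the first of these papers to rankings with ties, and found that the extension is not weakly strategyproof. \citet{alr16} showed that no efficient extension of that mechanism is. They record as open the question of whether \emph{any} mechanism has all three properties once ties are allowed.

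In this paper I give three positive results. The three properties are compatible when rankings have at most three classes (corollary \ref{threecor}). They are compatible when ties occur only in the first and last classes (proposition \ref{ends}), a domain which contains both of the classical ones. And for unrestricted rankings they are compatible up to an arbitrarily small loss in efficiency alone (proposition \ref{main}). This last result falls short of a complete answer: I have not been able to remove the loss, or to show that it is unavoidable.

A related geometry appears in \citet{lederman23}, who studies an agent with the Pareto order on $\mathbb R^2$. The points which this agent cannot compare with the status quo form two wings, one on each side of it, and their union is not convex. Two trades, neither of them an improvement, may therefore average to an improvement. Lederman uses this to set his axiom of Negative Dominance against Independence.

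The same plane is present in the assignment problem. Suppose an agent ranks $a$ over $b$ over $c$. Describe a lottery by two numbers, the probability of $a$ and the probability of $a$ or $b$. Stochastic dominance is then exactly the Pareto order. If the truth earns $(\frac13,\frac23)$, a lie which earns $(0.6,0.6)$ is harmless, and so is a lie which earns $(0.2,0.9)$. Their average, $(0.4,0.75)$, is a successful manipulation. So one cannot safely obtain an anonymous mechanism by averaging weakly strategyproof ones.

But the two wings are also an opportunity. A designer need not make the truth best according to any one utility function. It is enough to send each lie into one wing or the other. Moreover, a loss in either coordinate, however small, rules out dominance, however much the lie gains further down a longer ranking. My strategy is accordingly to find an efficient mechanism under which no lie raises the first coordinate, or raises the second while preserving the first. For three classes, that is all we need. For longer rankings, a slight perturbation then pushes every remaining lie into a wing.

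Section \ref{exact} contains the exact results. Section \ref{setup} states the axioms, section \ref{first} develops a step common to all the mechanisms, and sections \ref{three} and \ref{endsec} treat the two domains. Section \ref{full} turns to unrestricted rankings, and section \ref{compare} explains what the result there does and does not show. Section \ref{literature} discusses related work.

\section{Exact Results}\label{exact}

\subsection{General Setup}\label{setup}

There is a set $N$ of $n\geq 2$ agents and a set $O$ of $n$ objects. A \emph{ranking} is a complete preorder on $O$. Its indifference classes are listed from best to worst, and its \emph{upper sets} are the unions of initial segments of that list. A \emph{profile} $R$ gives each agent $i$ a ranking $R_i$. We write $T_i$ for the first class of $R_i$ and $E_i$ for the second, with $E_i=\emptyset$ if there is only one class.

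An \emph{assignment} is a doubly stochastic matrix $x=(x_{io})$. By the Birkhoff--von Neumann theorem it can be realized as a lottery over matchings. For a vector $v$ indexed by objects, $v(X)=\sum_{o\in X}v_o$. Thus $x_i(X)$ is the probability that $i$ receives an object in $X$. We write $x_i\succeq_i x'_i$ if $x_i(U)\geq x'_i(U)$ for all upper sets $U$ of $R_i$, and $x_i\succ_i x_i'$ if in addition some inequality is strict. An assignment $x$ is \emph{efficient} if there is no $x'$ with $x'_i\succeq_i x_i$ for all $i$ and $x_i'\succ_i x_i$ for some $i$.

A \emph{mechanism} $f$ on a domain of rankings maps each profile from that domain to an assignment. An \emph{$i$-variant} of $R$ is a profile which agrees with $R$ except possibly in $i$'s ranking. The three axioms at issue are:
\begin{description}
\item[Anonymity] Permuting the agents' rankings permutes the rows of $f(R)$ in the same way.
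\item[Efficiency] For every $R$, $f(R)$ is efficient at $R$.
\item[Weak Strategyproofness] There is no $i$-variant $R'$ of any $R$ with $f_i(R')\succ_i f_i(R)$.
\end{description}
Here $\succ_i$ always refers to the true ranking $R_i$. The exact results will deliver two further properties, the second of which implies Weak Strategyproofness:
\begin{description}
\item[Neutrality] Relabeling the objects relabels the columns of $f(R)$ in the same way.
\item[Lexicographic Strategyproofness] If $R'$ is an $i$-variant of $R$, and $f_i(R)$ and $f_i(R')$ differ on some upper set of $R_i$, then $f_i(R)$ gives the greater probability to the smallest such set.
\end{description}
Throughout, primes mark quantities computed at $R'$.

\subsection{First Classes}\label{first}

All of our mechanisms begin by applying the egalitarian solution of \citet{bm04} to the agents' first classes. I describe it in a form suited to the proofs.

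Consider the nonnegative matrices $w$ with column sums at most $1$ and with $w_{ho}=0$ unless $o\in T_h$. Call these \emph{feasible}, and minimize $\frac12\sum_h(1-w_h(O))^2$ over them. By strict convexity all minimizers have the same row sums, which we denote $s_h$. The Kuhn--Tucker conditions attach to any minimizer $w$ \emph{prices} $\pi_o\geq 0$ such that
\begin{equation}\label{kt}
\begin{aligned}
&\text{if $\pi_o>0$, then column $o$ of $w$ sums to $1$;}\\
&\text{if $o\in T_h$, then $1-s_h\leq\pi_o$, with equality if $w_{ho}>0$.}
\end{aligned}
\end{equation}
If $s_h$ were $0$, an object in $T_h$ would have price at least $1$, and so would be held by agents whose row sums are at most $0$. This is impossible. Hence $1-s_h=\min_{o\in T_h}\pi_o$ and $0<s_h\leq 1$.

Fix $\theta<1$, and let $Q=\{h\mid s_h\leq\theta\}$ and $P=\bigcup_{h\in Q}T_h$. Objects in $P$ have price at least $1-\theta$. By \eqref{kt} they are held entirely by members of $Q$, who hold nothing else. So
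\begin{equation}\label{tight}
\sum_{h\in Q}s_h=|P|.
\end{equation}

\begin{definition}
Agent $h$ is \emph{short} if $s_h<1$ and \emph{full} if $s_h=1$. Let $O_1$ be the union of the first classes of the short agents, and let $O_2=O\setminus O_1$. An assignment $x$ \emph{respects the first step} if $x_h(T_h)\geq s_h$ for all $h$.
\end{definition}

By \eqref{tight}, in such an assignment each short agent has $x_h(O_1)=x_h(T_h)=s_h$, and each full agent receives a whole unit from $T_h\cap O_2$.

The egalitarian solution is known to be strategyproof for agents with two classes. We need more than this. A liar must not be able to recover objects of her first class at a later step, and a lie which costs her nothing must leave the later steps with the same resources.

\begin{lemma}\label{firstlemma}
Let $i$ be short at $R$, let $R'$ be an $i$-variant of $R$, and let $x'$ respect the first step at $R'$. Then $x'_i(T_i)\leq s_i$. If equality holds, then $s'=s$ and $O_1'=O_1$.
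\end{lemma}

\begin{proof}
Assume that $x_i'(T_i)\geq s_i$. Let $w$ be a minimizer at $R$, with prices $\pi$. The entries of $x'$ on reported first classes form a minimizer $w'$ at $R'$, with prices $\pi'$. Take $Q$ and $P$ as in \eqref{tight}, for $\theta=s_i$. Then $i\in Q$ and $T_i\subseteq P$.

\emph{Step 1.} Every nonempty $X\subseteq P$ meets the first classes of at least $|X|$ agents in $Q\setminus\{i\}$. For in $w$ the set $X$ is held entirely by members of $Q$, each holding less than one unit, so it has more than $|X|$ holders.

\emph{Step 2.} Apply this to $X=P\setminus O_1'$, if it is nonempty. An agent in $Q\setminus\{i\}$ whose first class meets $X$ is full at $R'$, so in $x'$ she receives a whole unit from $X$. These agents use up $X$. Hence $i$ receives objects of $T_i$ only within $O_1'$. It follows that $i$ is short at $R'$, that $s_i'\geq s_i$, and that all she receives from $T_i$ is recorded in $w'$.

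\emph{Step 3.} We show that $s_h'\geq\min(s_h,s_i')$ for $h\neq i$. Let
$$X=\{o\mid \pi'_o>\max(\pi_o,\,1-s_i')\},$$
and let $H$ be the set of agents who hold part of $X$ in $w'$. By \eqref{kt}, $X$ is entirely held in $w'$, and each $h\in H$ has $1-s_h'=\pi_o'$ for some $o\in X$. So $h\neq i$, and $1-s_h\leq\pi_o<1-s_h'$. If $w_{hb}>0$, then $\pi'_b\geq 1-s_h'$, which exceeds both $1-s_h=\pi_b$ and $1-s_i'$; so $b\in X$. If $X$ were nonempty we would therefore have
$$|X|\leq\sum_{h\in H}s_h'<\sum_{h\in H}s_h\leq|X|.$$
So $\pi_o'\leq\max(\pi_o,1-s_i')$ for all $o$. Minimizing over $o\in T_h$ gives the claim.

\emph{Step 4.} Every $h\in Q\setminus\{i\}$ has $s_h\leq s_i\leq s_i'$, so $s_h'\geq s_h$. By \eqref{tight},
$$x_i'(T_i)\leq |P|-\sum_{h\in Q\setminus\{i\}}s_h'\leq s_i.$$
This proves the first assertion, and shows that $s_h'=s_h$ on $Q\setminus\{i\}$.

\emph{Step 5.} By step 2, $w'_{io}>0$ for some $o\in T_i$, so $\pi'_o=1-s_i'$. By step 1, $o\in T_h$ for some $h\in Q\setminus\{i\}$. Then $s_i'\leq s_h'=s_h\leq s_i$. So $s_i'=s_i$, row $i$ of $w'$ is supported in $T_i$, and $w'$ is feasible at $R$.

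Now take the rows of $Q$ from $w'$ and the other rows from $w$. The former are supported in $P$ and the latter outside it, so the resulting matrix is feasible at $R'$. Its row sums are $s$. The objective is therefore no larger at $w'$ than at $w$, and $w'$ is a minimizer at $R$ as well. Hence $s'=s$. Finally, both $O_1$ and $O_1'$ are the set of objects held by short agents in $w'$.
\end{proof}

\subsection{Three Classes}\label{three}

Our next axiom concerns just the two coordinates described in the introduction. It makes sense for rankings of any length.
\begin{description}
\item[Two-Class Optimality] If $R'$ is an $i$-variant of $R$, $x=f(R)$ and $x'=f(R')$, then $x_i'(T_i)\leq x_i(T_i)$. If equality holds, then $x_i'(T_i\cup E_i)\leq x_i(T_i\cup E_i)$.
\end{description}

\begin{proposition}\label{twostep}
On the unrestricted domain, there is a mechanism satisfying Anonymity, Neutrality, Efficiency and Two-Class Optimality.
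\end{proposition}

A ranking with at most three classes has no nonempty upper sets other than $T_i$, $T_i\cup E_i$ and $O$. So we obtain at once:

\begin{corollary}\label{threecor}
On the domain of rankings with at most three classes, Anonymity, Neutrality, Efficiency and Lexicographic Strategyproofness are consistent.
\end{corollary}

It is tempting to prove the proposition by running the egalitarian solution a second time. But after the first step agents need only fractions of objects, and this creates leftovers. An agent whose second class is $\{b,c\}$ might claim only the contested object $b$, and collect later what others have left of $c$. To prevent this we equalize shares object by object, and not agent by agent.

\paragraph{The second step.} Give each agent a \emph{target} $B_h$ and a \emph{demand} $r_h$. For a full agent, $B_h=T_h\cap O_2$ and $r_h=1$. For a short agent, $B_h=E_h\cap O_2$ and $r_h=1-s_h$. For $X\subseteq O_2$, define the excess demand
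$$e(X)=\sum_{h:\,B_h\subseteq X}r_h-|X|.$$
Since $e$ is supermodular, it has a largest maximizer $C$. We call $C$ the \emph{contested set}, and put $S=\{h\mid B_h\subseteq C\}$.

\begin{fact}\label{hall}
(i) The agents outside $S$ can simultaneously receive their demands from the sets $B_h\setminus C$. (ii) All of $C$ can be divided among $S$ so that each $h\in S$ receives only objects in $B_h$, receives at most $r_h$, and receives exactly $r_h$ if she is full.
\end{fact}

\begin{proof}
For $H\subseteq N\setminus S$, let $X=\bigcup_{h\in H}B_h\setminus C$. Since $e(C\cup X)\leq e(C)$, we have $\sum_{h\in H}r_h\leq|X|$. The supply--demand form of Hall's theorem gives (i).

For $X\subseteq C$, the inequality $e(C\setminus X)\leq e(C)$ says that the members of $S$ whose targets meet $X$ have total demand at least $|X|$. So a maximum flow from $S$ to $C$ has value $|C|$. The first step provides a flow meeting the demands of the full members of $S$. Augment it to a maximum flow. Augmenting paths never reduce an agent's total, so (ii) follows.
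\end{proof}

Among the divisions in (ii), let $z$ be the unique one which minimizes $\sum_{h,o}z_{ho}^2$. Set $z_{ho}=0$ if $h\notin S$ or $o\notin B_h$. The Kuhn--Tucker conditions give numbers $\alpha_o$ for $o\in C$ and $\mu_h$ for $h\in S$ such that
\begin{equation}\label{kt2}
z_{ho}=\max(\alpha_o-\mu_h,\,0)\qquad(h\in S,\ o\in B_h).
\end{equation}
For short $h$ we have $\mu_h\geq0$, with $\mu_h=0$ whenever $z_h(C)<r_h$. Put $y_h=z_h(C)$ for $h\in S$, and $y_h=r_h$ otherwise.

Call an assignment \emph{admissible} if it respects the first step, agrees with $z$ in the columns of $C$, and has $x_h(B_h)\geq y_h$ for every $h$. Admissible assignments exist: combine the first step on $O_1$, the division $z$ on $C$, and fact \ref{hall}(i), and then fill in the rows and columns arbitrarily. In each of them $x_h(B_h)=y_h$. The \emph{two-step mechanism} maximizes
$$W(x)=\sum_{h\in N}\ \sum_{U\text{ an upper set of }R_h}x_h(U)$$
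over admissible assignments, and selects the maximizer of least Euclidean norm.

The next lemma bounds everything a liar receives from her true target, leftovers included.

\begin{lemma}\label{secondlemma}
Let $R'$ be an $i$-variant of $R$ with $s'=s$ and $O_1'=O_1$, and let $i$ be short. If $x'$ is admissible at $R'$, then $x_i'(B_i)\leq y_i$.
\end{lemma}

\begin{proof}
All demands, and all targets other than $i$'s, are the same at the two profiles. Since $x_i'(O_2)=r_i$, we may assume $y_i<r_i$. Then $i\in S$ and $\mu_i=0$. Let
$$X=\{o\in C\mid o\notin C'\text{ or }\alpha_o'>\alpha_o\}.$$
We claim that $x_h'(X)\geq z_h(X)$ for each $h\in S\setminus\{i\}$.

If $h\notin S'$, then in $x'$ she receives $r_h$ from $B_h\setminus C'$, which is contained in $X$. Suppose then that $h\in S'$, so that $B_h\subseteq C\cap C'$. If $\mu_h'\leq\mu_h$, then \eqref{kt2} gives $z'_{ho}\geq z_{ho}$ on $B_h\cap X$. If $\mu'_h>\mu_h$, then $z_h'(B_h)=r_h$, because $h$ is either full or has $\mu_h'>0$. In this case \eqref{kt2} gives $z'_{ho}\leq z_{ho}$ on $B_h\setminus X$, and so
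$$z_h'(X)=r_h-z_h'(B_h\setminus X)\geq r_h-z_h(B_h\setminus X)\geq z_h(X).$$
This proves the claim. Since $z$ divides all of $X$ among $S$, it follows that $x_i'(X)\leq z_i(X)$.

Now let $o\in B_i\setminus X$. Then $o\in C'$ and $\alpha_o'\leq\alpha_o$. So $x'_{io}=z'_{io}$, which is either $0$ or $\max(\alpha'_o-\mu_i',0)$ with $\mu_i'\geq0$. Either way $x_{io}'\leq\max(\alpha_o,0)=z_{io}$. Adding up, $x_i'(B_i)\leq z_i(X)+z_i(B_i\setminus X)=y_i$.
\end{proof}

\begin{proof}[Proof of proposition \ref{twostep}]
We use the two-step mechanism. Each of its choices is unique and makes no use of names, so it satisfies Anonymity and Neutrality. Let $x$ be its outcome at $R$.

For Efficiency, suppose that $\hat x_h\succeq_h x_h$ for all $h$. Then $\hat x$ respects the first step. A short agent thus has the same first-class probability in $\hat x$ as in $x$, and nothing else from $O_1$. Comparing probabilities of $T_h\cup E_h$ gives $\hat x_h(B_h)\geq y_h$. This inequality holds for full agents too. The numbers $y_h$ for $h\in S$ sum to $|C|$. So in $\hat x$ the set $C$ goes entirely to $S$, each $h\in S$ receiving exactly $y_h$ of it, all within $B_h$. Replace the columns of $C$ in $\hat x$ by those of $z$. This changes no agent's probability of any of her classes, and it produces an admissible assignment. Hence $W(\hat x)\leq W(x)$, and no agent strictly prefers $\hat x$.

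For Two-Class Optimality, a full agent has nothing to gain, so let $i$ be short. Lemma \ref{firstlemma} gives $x_i'(T_i)\leq s_i=x_i(T_i)$. If equality holds, then $s'=s$ and $O_1'=O_1$, and all that $i$ receives from $O_1$ lies in $T_i$. By lemma \ref{secondlemma}, $x_i'(E_i)=x_i'(B_i)\leq y_i=x_i(E_i)$.
\end{proof}

\subsection{Ties at the Ends}\label{endsec}

Say that a ranking has \emph{ties only at the ends} if every class other than the first and the last is a singleton. Such an agent may have several favorites, then a strict list of any length, and then a set of objects she does not distinguish. Strict rankings and two-class rankings are both of this kind.

\begin{proposition}\label{ends}
On the domain of rankings with ties only at the ends, Anonymity, Neutrality, Efficiency and Lexicographic Strategyproofness are consistent.
\end{proposition}

We keep the first step, and replace the second by an eating procedure which leaves room for the full agents. Call $v\in[0,1]^{O_2}$ \emph{available} if the amounts $1-v_o$ suffice to give every full agent one unit of her first class. In any assignment respecting the first step, the short agents' total holdings in $O_2$ are available.

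The subsets of $O_2$ which can be matched one-to-one with the full agents, within their first classes, are the bases of a transversal matroid. Let $\rho$ be the rank function of its dual. By the integrality of the bipartite matching polytope and Edmonds's description of matroid polytopes \citep[see][]{schrijver03}, a nonnegative $v$ is available if and only if $v(X)\leq\rho(X)$ for all $X\subseteq O_2$. We will use that $\rho$ is submodular and integer-valued. A set $X$ is \emph{tight} if $v(X)=\rho(X)$. By submodularity, unions of tight sets are tight.

A short agent's \emph{list} consists of the objects of $O_2$ in neither her first nor her last class, in order of preference. Time runs from $0$ to $1$. Let $v_t$ be the total eaten by time $t$, and let $Z(t)$ be its largest tight set. Objects in $Z(t)$ are \emph{exhausted}. At each time, each short agent $h$ eats the first unexhausted object on her list, at speed $r_h=1-s_h$. If there is none, she waits. Nobody eats from a tight set, so $v_t$ remains available. The set $Z(t)$ only grows, so the procedure has finitely many phases.

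Since $v_1$ is available, there are assignments which respect the first step and give each short agent at least what she ate of each object. The mechanism selects the one of least Euclidean norm. Availability implies:

\begin{fact}\label{nofill}
Of any object which is ever exhausted, each short agent receives exactly what she ate.
\end{fact}

\begin{proof}[Proof of proposition \ref{ends}]
Anonymity and Neutrality are clear. Let $x$ be the outcome at $R$.

\emph{Efficiency.} Suppose that $\hat x_h\succeq_h x_h$ for all $h$. Then $\hat x$ respects the first step, and $\hat x_h(L)\geq x_h(L)$ for each initial segment $L$ of a short agent's list. It suffices to prove the reverse inequalities.

Let $L_h(t)$ be the longest initial segment of $h$'s list contained in $Z(t)$. Whatever $h$ eats from $Z(t)$ lies in $L_h(t)$. Summing over short agents,
$$\sum_h x_h(L_h(t))=\rho(Z(t))\geq\sum_h\hat x_h(L_h(t)).$$
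So $\hat x_h(L_h(t))=x_h(L_h(t))$ for each $h$. Now take any initial segment $L$. If it is not entirely exhausted before time $1$, then $x_h(L)=r_h\geq\hat x_h(L)$. Otherwise let $t$ be the first time at which it is. Then $L\subseteq L_h(t)$, and $h$ eats nothing from $L_h(t)\setminus L$. So $\hat x_h(L)\leq\hat x_h(L_h(t))=x_h(L_h(t))=x_h(L)$.

\emph{Lexicographic Strategyproofness.} Let $x'$ be the outcome at an $i$-variant $R'$. By lemma \ref{firstlemma} we may assume that $i$ is short, that $x_i'(T_i)=s_i$, and that $s'=s$ and $O_1'=O_1$. The two runs of the eating procedure then have the same $\rho$ and the same speeds. They differ only in $i$'s list.

Let $t_0$ be the first time at which $i$ acts differently in the two runs, with $t_0=1$ if there is none. The runs coincide up to $t_0$. By fact \ref{nofill}, $x_i$ and $x_i'$ agree on the objects exhausted at $t_0$. If these include her whole true list, we are done. Otherwise let $a$ be the first object on that list which is unexhausted at $t_0$. The two lotteries agree on all upper sets not containing $a$. If $a$ is not exhausted before time $1$ in the truthful run, then $x_i$ gives probability $1$ to all upper sets containing $a$, and again we are done.

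So suppose that $a$ is truthfully exhausted at $t_1<1$. We show that $x'_{ia}<x_{ia}$. In the truthful run $i$ eats $a$ throughout $[t_0,t_1)$. In the other run she does not eat it in some interval beginning at $t_0$. If $a\in Z'(t_1)$, the inequality follows from fact \ref{nofill}. Assume then that $a\notin Z'(t_1)$.

For $t\leq t_1$ put
$$D(t)=Z(t)\setminus Z'(t),\qquad k(t)=\rho(Z(t)\cup Z'(t))-\rho(Z'(t)).$$
Tightness of $Z(t)$ and submodularity give
\begin{equation}\label{sub}
v_t(D(t))\geq\rho(Z(t))-\rho(Z(t)\cap Z'(t))\geq k(t).
\end{equation}
Since $Z'(t)$ is the largest tight set in its run, we also have
\begin{equation}\label{slack}
v'_t(D(t))<k(t)\quad\text{whenever }D(t)\neq\emptyset.
\end{equation}
Let $t$ be the first time at which $D(t)\neq\emptyset$. There is such a time, and $t_0<t\leq t_1$, because $Z$ and $Z'$ are right-continuous step functions and $a\in D(t_1)$. Write $D=D(t)$ and $k=k(t)$.

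Suppose that $h\neq i$ eats $o\in D$ at a time $\tau<t$ in the truthful run. The objects before $o$ on her list are in $Z(\tau)\subseteq Z'(\tau)$, while $o\notin Z'(\tau)$. So she eats $o$ at $\tau$ in the other run too. Thus, if $u$ is the amount of $D$ truthfully eaten by agents other than $i$ up to time $t$, they eat at least $u$ of it by then in the other run.

The only object of $D$ which $i$ could have eaten truthfully is $a$, since the objects before it on her list are in $Z'(t_0)$. If $a\notin D$, we get $v'_t(D)\geq u=v_t(D)$, contradicting \eqref{sub} and \eqref{slack}. So $a\in D$, $t=t_1$, and \eqref{sub} reads
$$u+x_{ia}\geq k.$$
By \eqref{slack} the integer $k$ is at least $1$, whereas $x_{ia}\leq r_i<1$. Hence $u>0$. So in the run at $R'$ some agent other than $i$ has begun to eat an object of $D$ before $t_1$. That object is unexhausted at $t_1<1$, so she continues to eat it for a positive time. The short agents other than $i$ therefore receive more than $u$ of $D$ in $x'$. Because $Z'(t_1)$ is tight, all short agents together receive at most $k$ of $D$. We conclude that $x_{ia}'<k-u\leq x_{ia}$.
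\end{proof}

\section{The Unrestricted Domain}\label{full}

So far every lie that matters has been punished lexicographically. With longer rankings, the two-step mechanism admits lies which leave both coordinates unchanged and gain further down. Here is an example.

\begin{remark}\label{example}
Five agents all rank $a$ alone in first place. Agents $1$ to $4$ continue with $b$, then $c$, then the two remaining objects. Agent $5$ ranks $c$ alone in second place. The contested set is $\{b\}$. Agent $1$ receives $\frac15$ of $a$, $\frac14$ of $b$, and at most $\frac1{20}$ of $c$. If she reports $\{b,c\}$ as her second class, the contested set becomes $\{b,c\}$. She keeps her shares of $a$ and $b$, and receives $\frac12$ of $c$.
\end{remark}

In the plane, such a lie sits exactly on top of the truth. An arbitrarily small push will therefore move it into a wing. We cannot push every lie the same way, since what is a lie for one agent is the truth for another, and exchanging their roles reverses the push. But the reverse of a push into one wing is a push into the other. That is the idea behind our main result.

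\begin{proposition}\label{main}
For every $\varepsilon\in(0,1)$ there is a mechanism $g$ on the unrestricted domain which satisfies Anonymity and Weak Strategyproofness, and has the form
$$g=(1-\varepsilon)f+\varepsilon p,$$
where $f$ and $p$ are mechanisms and $f$ satisfies Efficiency. Moreover, unless an agent is indifferent among all objects, each of her lies strictly lowers the probability of $T_i$ or that of $T_i\cup E_i$.
\end{proposition}

The pushes are supplied by the following lemma. In it $J$ and $J'$ are single rankings, with first classes $T,T'$ and second classes $E,E'$.

\begin{lemma}\label{wings}
There are vectors $q_J\in\mathbb R^O$, one for each ranking $J$, with $q_J(O)=0$ and the following property. If $J$ has at least two classes and $J'\neq J$, then
$$q_{J'}(T)<q_J(T)\quad\text{or}\quad q_{J'}(T\cup E)<q_J(T\cup E).$$
\end{lemma}

\begin{proof}
If $J$ has one class, let $m_J=0$. Otherwise, subtract from the vector $\mathbf 1_T+\mathbf 1_{T\cup E}$ its mean, and scale the result to a unit vector $m_J$. The two highest level sets of $m_J$ are $T$ and $E$. So if $J$ has at least two classes and $(T',E')\neq(T,E)$, then $m_{J'}\neq m_J$, and the Cauchy--Schwarz inequality gives $\langle m_J,m_{J'}\rangle<\langle m_J,m_J\rangle$. As these vectors sum to zero, this says that
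\begin{equation}\label{cs}
m_{J'}(T)+m_{J'}(T\cup E)<m_J(T)+m_J(T\cup E).
\end{equation}

Write $\delta_X$ for the uniform distribution on $X$. If $J$ has at least three classes, let
$$\sigma_J=2\delta_E-\delta_T-\delta_{O\setminus(T\cup E)},$$
and otherwise let $\sigma_J=0$. In the first case $\sigma_J(T)=-1$ and $\sigma_J(T\cup E)=1$, so $\sigma_J$ points into one wing and $-\sigma_J$ into the other. Give the rankings distinct numbers $\psi(J)$, and set
$$q_J=m_J+\gamma\,\psi(J)\,\sigma_J.$$
Choose $\gamma>0$ small enough that the finitely many inequalities \eqref{cs} remain true with $q$ in place of $m$. This settles the case $(T',E')\neq(T,E)$.

If $(T',E')=(T,E)$ and $J'\neq J$, then both rankings have at least three classes, and $q_{J'}-q_J=\gamma(\psi(J')-\psi(J))\sigma_J$. This is negative on $T$ when $\psi(J')>\psi(J)$, and negative on $T\cup E$ when $\psi(J')<\psi(J)$.
\end{proof}

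\begin{proof}[Proof of proposition \ref{main}]
Let $f$ be the mechanism of proposition \ref{twostep}. For $\eta>0$ define
$$p_i(R)=\delta_O+\eta\Big(q_{R_i}-\frac1n\sum_{h\in N}q_{R_h}\Big).$$
The rows and columns of $p(R)$ sum to $1$, and its entries are positive for small $\eta$. Both $f$ and $p$ are anonymous, so $g$ is too. If $R'$ is an $i$-variant of $R$, then
\begin{equation}\label{diff}
p_i(R')-p_i(R)=\eta\Big(1-\frac1n\Big)(q_{R_i'}-q_{R_i}).
\end{equation}
There are finitely many profiles. So there is a $\kappa>0$ such that any lie which lowers the liar's first-class probability under $f$ lowers it by at least $\kappa$. Take $\eta$ so small that $\varepsilon$ times the vector \eqref{diff} always has $\ell^1$ norm less than $(1-\varepsilon)\kappa$.

An agent with one class cannot gain. Suppose then that $R_i$ has at least two classes and that $R_i'\neq R_i$. If the lie lowers the probability of $T_i$ under $f$, then by the choice of $\eta$ it does so under $g$. If it does not, Two-Class Optimality says that under $f$ it raises the probability of neither $T_i$ nor $T_i\cup E_i$. By lemma \ref{wings} and \eqref{diff}, it strictly lowers one of them under $p$, and hence under $g$. In all cases $g_i(R')\not\succeq_i g_i(R)$.
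\end{proof}

The numbering $\psi$ uses the names of the objects, so $g$ need not be neutral, although $f$ is.

\subsection{Comparison to Other Approximations}\label{compare}

One might suspect that a small perturbation could repair any efficient mechanism. It cannot. Consider three agents with rankings
$$a\sim b\succ c,\qquad a\succ b\succ c,\qquad a\succ c\succ b.$$
Under the mechanism of \citet{ks06}, the first agent receives $a$ or $b$ with probability $\frac34$. By reporting $a\succ b\succ c$ she raises this to $\frac56$ \citep[cf.][]{alr16}. An agent with two classes can compare any two lotteries, so there is no wing to push her into. Every mechanism sufficiently close to theirs is manipulable. Proposition \ref{twostep} is thus essential to the argument.

The result also depends on the incompleteness of the agents' orders. Suppose we required the truth to weakly dominate every lie. That requirement and Anonymity define a compact set of mechanisms. The efficient mechanisms form a compact set too, since an assignment is efficient whenever its support is contained in that of an efficient one. For $n\geq4$ the two sets are disjoint, already on strict rankings \citep[Theorem 2]{bm01}. They are therefore a positive distance apart, and the analogue of proposition \ref{main} fails for small $\varepsilon$.

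Weak Strategyproofness escapes this argument because it is not a closed condition. For the same reason, we cannot let $\varepsilon$ go to zero. The limit is the two-step mechanism, which remark \ref{example} shows to be manipulable. So what is left of the original question is this:

\begin{openq}
On the unrestricted domain, are Anonymity, Weak Strategyproofness and exact Efficiency consistent for every $n$?
\end{openq}

Our results constrain a negative answer. Its proof would have to use a ranking with at least four classes, and a ranking with a tie in a middle class. It would also have to break down under every positive tolerance for inefficiency.

\section{Related Work}\label{literature}

The closest results are those of \citet{bm01,bm04}, \citet{ks06} and \citet{alr16}. The last two papers prove that Efficiency and Weak Strategyproofness are incompatible with, respectively, envy-freeness and agreement with probabilistic serial on strict profiles. Their arguments need only three objects, and so apply on both of our restricted domains. Corollary \ref{threecor} and proposition \ref{ends} show that on those domains the conflicts disappear when only Anonymity and Neutrality are asked for. With three agents, random serial dictatorship already has the desired properties, because ex post and ordinal efficiency then coincide \citep{alr16}. With four it is inefficient on both domains. I know of no earlier mechanism with the three properties, for general $n$, on either. In voting with ties, the corresponding axioms together with Neutrality are inconsistent \citep{bbeg18}.

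Several ingredients are borrowed. The first step is the solution of \citet{bm04}; lemma \ref{firstlemma} adds what is needed to continue past it. Serving first choices before all others is the principle of the Boston mechanism \citep{as03}. The second step resembles, object by object, the uniform rule of \citet{sprumont91}, and the proof of lemma \ref{secondlemma} is a substitutes argument in the manner of \citet{ag03}. Simultaneous eating is due to \citet{bm01}. \citet{sv15} study its lexicographic incentives with unequal demands, and \citet{fsz18} extend it to submodular constraints. The proof of proposition \ref{ends} adapts the reasoning of this literature to the constraints left by the first step.

Mixing a mechanism with a small lottery that rewards the truth is familiar from virtual implementation \citep{am92}, and the vectors $m_J$ play that role here. They could not by themselves offset a gain like the one in remark \ref{example}. That work is done by the vectors $\sigma_J$, which rely on a two-winged region of incomparability like the one in \citet{lederman23}. \citet{bl25} also verify weak strategyproofness by a two-sided test, showing for a class of voting rules that certain lies either make the best alternative less likely or make the worst more likely.

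\section{Conclusion}

Anonymity, ordinal efficiency and weak strategyproofness can be had together when agents have at most three indifference classes, and when their ties lie at the ends of their rankings. With arbitrary rankings they can be had at a cost in efficiency as small as one likes. That result rests on controlling just two coordinates of each agent's lottery, and on arranging that every lie loses in one of them. Whether the remaining cost can be eliminated is still open.

\begin{small}
\begin{singlespacing}
\end{singlespacing}
\end{small}

\end{document}
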